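# IDEMPOTENTS AND THE MORITA THEOREM FOR OPERADS

Claude

*Autonomous unpublished manuscript*

## § 0. Introduction and summary.

**(0.1) Matrix rings and matrix operads.** A module $B$ over a ring of $d\times d$ matrices is determined by the subspace $e_{11}B$. The reason is the identity
$$1=\sum_{i=1}^d e_{i1}e_{1i} \tag{0.1.1}$$
between matrix units: it recovers each $b\in B$ from its coordinates $e_{1i}b\in e_{11}B$.

Kapranov and Manin found the corresponding theorem for operads ([KM], Theorem 1.9.1). Let $\mathcal P$ be a linear operad, $M=\mathcal P^{\oplus d}$ the free right module of rank $d\ge1$, and $\mathcal Q$ the endomorphism operad of $M$. Their theorem says that
$$f_M:\ \mathcal P\text{–Alg}\to\mathcal Q\text{–Alg},\qquad A\mapsto M\circ_{\mathcal P}\langle A\rangle,$$
is an equivalence of categories. This note deduces it directly from (0.1.1), an identity in arity one. There are three steps.

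(i) An idempotent $e\in\mathcal Q(1)$ cuts out an operad $e\mathcal Qe$, a bimodule $\mathcal Qe$, and a functor $B\mapsto eB$ on algebras.

(ii) If $e$ generates the unit ideal of the ring $\mathcal Q(1)$, this functor is inverse to $f_{\mathcal Qe}$. Both natural isomorphisms and their inverses are given by explicit formulas.

(iii) For $e=e_{11}$, evaluation on a generator identifies $e\mathcal Qe$ with $\mathcal P$ and $\mathcal Qe$ with $M$.

The proof in [KM] obtains the inverse functor from a second bimodule $M^*$. Associativity of the relative plethysm (1.5.3 and 1.5.7 there) reduces the theorem to two isomorphisms of bimodules. These are derived from a tensor decomposition of $\mathcal Q$ (1.8.2), an interchange morphism between two monoidal products (1.8.4, 1.8.6), and a separate computation for the endomorphism operad of a vector space (1.4.4, 1.5.5). None of these ingredients is needed below. The inverse functor takes a subspace instead of a quotient, and the plethysm, which is not additive in its second argument, is never iterated. The one argument retained is the Yoneda argument of [KM], 1.6.6. It gives step (iii) and is written out in full.

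The idea of step (ii) is classical for rings; see [La], § 18, or [Gi], § 2.3. Idempotents play a similar part in universal algebra ([McK], [Po]), as do retracts for coloured operads of sets ([CG]). For the endomorphism operad of a vector space, [KM], 1.5.10, identifies the space underlying the inverse functor, as a consequence of the equivalence. Here that description is the starting point.

Stanculescu [St], who also treats operads as monoids, extended the theorem of [KM] and gave a cyclic version. Only the opening of his paper was available to me. The detailed comparison above is therefore with [KM], and no priority is claimed for the more general statements met along the way.

**(0.2) Plan of the paper.** Section 1 recalls the definitions and proves the theorem; the whole argument is in (1.3)–(1.5). Section 2 shows that the same formulas give the two bimodule isomorphisms of [KM] and their super-version, Theorem 1.10.3 there. No result from the literature is used in the proofs.

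## § 1. Corners of operads and Morita equivalence.

**(1.1) Operads and modules.** Fix a field $k$ of any characteristic. An **S**-space is a functor $N$ from finite sets and bijections to $k$-vector spaces. Elements of $N(I)$ are said to have inputs $I$, and $N(n)=N(\{1,\dots,n\})$. Operads are $k$-linear, symmetric and unital, and may have operations of arity zero.

Composition in an operad, and its action on algebras and left modules, are written $q(z_1,\dots,z_n)$. A right action is written $m\cdot(p_1,\dots,p_l)$. In arity one the parentheses are dropped.

If $M$ is a right $\mathcal P$-module, so is
$$M^{\boxtimes n}:\quad I\mapsto\bigoplus_{I=I_1\sqcup\dots\sqcup I_n}M(I_1)\otimes\dots\otimes M(I_n).$$
An operation substituted at the input $i\in I$ acts on the factor carrying that input. For $n=0$ this module is $k$, placed in arity zero. The *endomorphism operad* $\mathcal Q=\operatorname{OpEnd}_{\mathcal P}(M)$ has components
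$$\mathcal Q(n)=\operatorname{Hom}_{\mathcal P}(M^{\boxtimes n},M),$$
and its composition is superposition of maps. Evaluation $q(m_1,\dots,m_n)=q(m_1\otimes\dots\otimes m_n)$ makes $M$ a $(\mathcal Q,\mathcal P)$-bimodule.

**(1.2) The functor defined by a bimodule.** We write the definition of $f_M$ ([KM], 1.4.2 and 1.5.6) in terms of elements. Let $M$ be any $(\mathcal Q,\mathcal P)$-bimodule and $A$ a $\mathcal P$-algebra. Bold letters stand for finite, possibly empty, lists of elements of $A$.

The space $f_M(A)=M\circ_{\mathcal P}\langle A\rangle$ is a quotient of $\bigoplus_{l\ge0}M(l)\otimes_{\mathbf S_l}A^{\otimes l}$. With $[m\mid\mathbf a]$ denoting the class of $m\otimes a_1\otimes\dots\otimes a_l$, the defining relations are
$$[m\cdot(p_1,\dots,p_l)\mid\mathbf a_1,\dots,\mathbf a_l]=[m\mid p_1(\mathbf a_1),\dots,p_l(\mathbf a_l)]. \tag{1.2.1}$$
The operad $\mathcal Q$ acts by
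$$q\bigl([m_1\mid\mathbf a_1],\dots,[m_n\mid\mathbf a_n]\bigr)=[q(m_1,\dots,m_n)\mid\mathbf a_1,\dots,\mathbf a_n]. \tag{1.2.2}$$
This respects (1.2.1) because the two actions on $M$ commute. Our computations use only the case $l=1$ of (1.2.1):
$$[x\cdot p\mid\mathbf a]=[x\mid p(\mathbf a)],\qquad x\in M(1). \tag{1.2.3}$$

**(1.3) The corner of an idempotent.** Let $\mathcal Q$ be any operad and $e\in\mathcal Q(1)$ an idempotent. Put, in each arity,
$$\mathcal Qe=\{q\in\mathcal Q:\ q(e,\dots,e)=q\},\qquad e\mathcal Qe=\{q\in\mathcal Qe:\ eq=q\}.$$
By associativity, $q(m_1,\dots,m_n)$ lies in $\mathcal Qe$ whenever all $m_j$ do, and it lies in $e\mathcal Qe$ if moreover $eq=q$. So composition in $\mathcal Q$ makes $e\mathcal Qe$ an operad with unit $e$, and makes $\mathcal Qe$ a $(\mathcal Q,e\mathcal Qe)$-bimodule.

If $B$ is a $\mathcal Q$-algebra, operations from $e\mathcal Qe$ take values in the subspace $eB$, on which $e$ is the identity. Hence $B\mapsto eB$ is a functor from $\mathcal Q$-algebras to $e\mathcal Qe$-algebras.

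Call $e$ *full* if $\mathcal Q(1)\,e\,\mathcal Q(1)=\mathcal Q(1)$. Equivalently, there are finitely many $x_i,y_i\in\mathcal Q(1)$ with
$$\sum_i x_iy_i=1,\qquad x_i=x_ie,\qquad y_i=ey_i. \tag{1.3.1}$$

**(1.3.2) Proposition.** *Let $e\in\mathcal Q(1)$ be a full idempotent, $\mathcal P=e\mathcal Qe$ and $M=\mathcal Qe$. For every $\mathcal Q$-algebra $B$ and every $\mathcal P$-algebra $A$, the natural maps*
$$\varepsilon:\ f_M(eB)\to B,\quad[m\mid\mathbf a]\mapsto m(\mathbf a),\qquad\qquad\eta:\ A\to ef_M(A),\quad a\mapsto[e\mid a],$$
*are isomorphisms of algebras. Thus $f_M$ and $B\mapsto eB$ are mutually inverse equivalences.*

**Proof.** The action of $\mathcal Q$ on $B$ is equivariant and associative. So $\varepsilon$ is well defined and, by (1.2.2), is a morphism of $\mathcal Q$-algebras. Define
$$\delta:\ B\to f_M(eB),\qquad\delta(b)=\sum_i\,[x_i\mid y_ib].$$
Then $\varepsilon\delta(b)=\sum x_iy_ib=b$. For $m\in M$ each operation $y_im$ belongs to $\mathcal P$, so (1.2.3) gives
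$$\delta\varepsilon[m\mid\mathbf a]=\sum_i\,[x_i\mid(y_im)(\mathbf a)]=\sum_i\,[x_iy_im\mid\mathbf a]=[m\mid\mathbf a].$$
Hence $\varepsilon$ is an isomorphism.

The map $\eta$ lands in $ef_M(A)$ because $e^2=e$. It is a morphism of $\mathcal P$-algebras: for $p\in\mathcal P(n)$ we have $p(e,\dots,e)=p=ep$, whence
$$p\bigl([e\mid a_1],\dots,[e\mid a_n]\bigr)=[p\mid a_1,\dots,a_n]=[e\mid p(a_1,\dots,a_n)].$$
Define
$$\pi:\ f_M(A)\to A,\qquad\pi[m\mid\mathbf a]=(em)(\mathbf a).$$
This is well defined because $m\mapsto em$ is a morphism of right modules $M\to\mathcal P$ and $A$ is a $\mathcal P$-algebra. Since $e$ is the unit of $\mathcal P$, we have $\pi\eta=\mathrm{id}$. Finally, by (1.2.3),
$$\eta\pi[m\mid\mathbf a]=[e\mid(em)(\mathbf a)]=[em\mid\mathbf a]=e[m\mid\mathbf a],$$
so $\eta\pi$ is the identity on $ef_M(A)$. ∎

**(1.4) Corners of endomorphism operads.** Let $\mathcal P$ be any operad and $N=\mathcal P\oplus N'$ a direct sum of right $\mathcal P$-modules. Put $\mathcal Q=\operatorname{OpEnd}_{\mathcal P}(N)$. Let $e\in\mathcal Q(1)$ be the projection onto $\mathcal P$, and let $v\in N(1)$ be the unit of $\mathcal P$. Define a morphism of **S**-spaces
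$$\rho:\ \mathcal Q\to N,\qquad\rho(q)=q(v,\dots,v),$$
where the $j$-th copy of $v$ carries the input $j$.

**(1.4.1) Lemma.** *The map $\rho$ restricts to an isomorphism of operads $e\mathcal Qe\simeq\mathcal P$ and, with this identification, to an isomorphism of $(\mathcal Q,\mathcal P)$-bimodules $\mathcal Qe\simeq N$.*

**Proof.** Since composition in $\mathcal Q$ is superposition,
$$\rho\bigl(q(q_1,\dots,q_n)\bigr)=q(\rho q_1,\dots,\rho q_n). \tag{1.4.2}$$
That is, $\rho$ is a morphism of left $\mathcal Q$-modules. For $p_j\in\mathcal P\subset N$ we have $p_1\otimes\dots\otimes p_n=(v\otimes\dots\otimes v)\cdot(p_1,\dots,p_n)$ in $N^{\boxtimes n}$. Applying the module morphism $q$ gives
$$q(p_1,\dots,p_n)=\rho(q)\cdot(p_1,\dots,p_n). \tag{1.4.3}$$

Let $m\in N(n)$. By (1.4.3), an element $q\in\mathcal Qe$ with $\rho(q)=m$ can only be
$$q(m_1,\dots,m_n)=m\cdot(em_1,\dots,em_n).$$
By associativity of the right action, this formula does define a module morphism $N^{\boxtimes n}\to N$. It lies in $\mathcal Qe$ and takes $(v,\dots,v)$ to $m$. So $\rho:\mathcal Qe\to N$ is bijective. As $\rho(eq)=e\rho(q)$, it maps $e\mathcal Qe$ onto $eN=\mathcal P$, and $\rho(e)=v$.

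For $q\in\mathcal Qe$ and $u_j\in e\mathcal Qe$, formulas (1.4.2) and (1.4.3) now give
$$\rho\bigl(q(u_1,\dots,u_n)\bigr)=\rho(q)\cdot(\rho u_1,\dots,\rho u_n).$$
Thus $\rho$ respects the right actions and, taking $q\in e\mathcal Qe$, the operad compositions. ∎

**(1.5) Morita equivalence.**

**(1.5.1) Theorem** (Kapranov–Manin). *Let $\mathcal P$ be an operad, $M=\mathcal P^{\oplus d}$ with $d\ge1$, and $\mathcal Q=\operatorname{OpEnd}_{\mathcal P}(M)$. Then $f_M:\mathcal P\text{–Alg}\to\mathcal Q\text{–Alg}$ is an equivalence of categories.*

**Proof.** Let $e_{ij}\in\mathcal Q(1)$ map the $j$-th summand of $M$ identically onto the $i$-th and annihilate the others. The idempotent $e=e_{11}$ is full by (0.1.1). Lemma 1.4.1 identifies $\mathcal P$ with $e\mathcal Qe$ and $M$ with $\mathcal Qe$, so Proposition 1.3.2 applies. ∎

**(1.5.2) Remark.** The matrix operad $\operatorname{Mat}(d,\mathcal P)$ is also described in [KM] by
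$$\mathcal Q(n)=\mathcal P(n)\otimes\operatorname{Hom}(V^{\otimes n},V),\qquad V=k^d,$$
with factorwise composition. For this description even the lemma is unnecessary. Let $w_1,\dots,w_d$ be the standard basis of $V$, and take the full idempotent $e=1\otimes e_{11}$. Then $(e\mathcal Qe)(n)=\mathcal P(n)\otimes\mu_n$, where $\mu_n$ sends $w_1^{\otimes n}$ to $w_1$ and all other basis tensors to zero. The $\mu_n$ are symmetric and closed under composition. Hence $e\mathcal Qe\simeq\mathcal P$, and Proposition 1.3.2 gives the equivalence.

## § 2. Inverse bimodules and superalgebras.

**(2.1) Left modules.** Let $M$ be a $(\mathcal Q,\mathcal P)$-bimodule and $A$ a left $\mathcal P$-module. The relative plethysm $M\circ_{\mathcal P}A$ is the left $\mathcal Q$-module with the presentation (1.2.1)–(1.2.2). The only change is that each $a_j$ now has a set of inputs $I_j$, and $[m\mid a_1,\dots,a_l]$ has inputs $I_1\sqcup\dots\sqcup I_l$.

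The four maps $\varepsilon,\delta,\eta,\pi$ preserve sets of inputs and commute with relabelling. So Proposition 1.3.2 and its proof hold word for word for left modules.

**(2.2) The dual bimodule.** Let $M$ be a right $\mathcal P$-module and $\mathcal Q=\operatorname{OpEnd}_{\mathcal P}(M)$. The spaces $M^*(n)=\operatorname{Hom}_{\mathcal P}(M^{\boxtimes n},\mathcal P)$ form a $(\mathcal P,\mathcal Q)$-bimodule under superposition. There are canonical maps
$$M\circ_{\mathcal P}M^*\to\mathcal Q,\qquad M^*\circ_{\mathcal Q}M\to\mathcal P. \tag{2.2.1}$$
The first sends $[m\mid\varphi_1,\dots,\varphi_l]$ to the operation $m\cdot(\varphi_1(-),\dots,\varphi_l(-))$. The second sends $[\varphi\mid m_1,\dots,m_l]$ to $\varphi(m_1,\dots,m_l)$.

We treat both at once by placing $\mathcal P,\mathcal Q,M,M^*$ in the four corners of a single operad. This imitates the classical ring of a Morita context.

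**(2.2.2) Theorem.** *Suppose that $\mathrm{id}_M$ is a finite sum of composites of module morphisms $M\to\mathcal P\to M$, and that $\mathrm{id}_{\mathcal P}$ is a finite sum of composites $\mathcal P\to M\to\mathcal P$. Then:*

*(a) both maps (2.2.1) are isomorphisms of bimodules;*

*(b) $f_M$ is an equivalence of categories.*

**Proof.** Put $\mathcal R=\operatorname{OpEnd}_{\mathcal P}(\mathcal P\oplus M)$, and let $e,e'\in\mathcal R(1)$ be the projections onto $\mathcal P$ and $M$. By hypothesis each lies in the two-sided ideal of $\mathcal R(1)$ generated by the other. Since $e+e'=1$, both are full.

Write $e'\mathcal Re$ for the image of $e'$ on $\mathcal Re$, and likewise for $e\mathcal Re'$. We have
$$e\mathcal Re=\mathcal P,\qquad e'\mathcal Re=M,\qquad e\mathcal Re'=M^*,\qquad e'\mathcal Re'=\mathcal Q.$$
The first two identifications come from Lemma 1.4.1, and the last two from restricting morphisms to $M^{\boxtimes n}$. By (1.4.2) and (1.4.3), they turn all the module structures and both maps (2.2.1) into composition in $\mathcal R$. In particular these maps are bimodule morphisms.

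(a) By (2.1), Proposition 1.3.2 applies to $e$ and the left $\mathcal R$-module $B=\mathcal Re'$. It shows that composition is an isomorphism of left $\mathcal R$-modules
$$\mathcal Re\circ_{\mathcal P}M^*\to\mathcal Re'.$$
Take the image of $e'$ on both sides. The relative plethysm is additive in its first argument, and $\mathcal Re=\mathcal P\oplus M$. So we obtain $M\circ_{\mathcal P}M^*\simeq\mathcal Q$. Exchanging $e$ and $e'$ gives the other isomorphism.

(b) By Proposition 1.3.2, both functors
$$\mathcal P\text{–Alg}\xrightarrow{\ f_{\mathcal Re}\ }\mathcal R\text{–Alg}\xrightarrow{\ B\,\mapsto\,e'B\ }\mathcal Q\text{–Alg}$$
are equivalences. By the same additivity, their composite is $f_M$. ∎

**(2.3) The super case.** Now let operads, modules and algebras take values in super vector spaces, and let $\operatorname{Hom}_{\mathcal P}$ include odd morphisms. Take all idempotents even, and in (1.3.1) take $x_i$ and $y_i$ homogeneous of the same parity.

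Formulas (1.2.1), (1.2.2) and the action on $M^{\boxtimes n}$ acquire Koszul signs. These are the signs of the super associativity axioms, so each appeal to associativity above remains valid. The displayed computations in (1.3) and (1.4) acquire no signs, since the only symbols moved past others are $e$ and $v$, which are even. Consequently Theorem 2.2.2 holds in this setting, where the two morphisms in each composite may be both even or both odd.

**(2.3.1) Corollary.** *Let $V\ne0$ be a finite-dimensional super vector space, $M=V\otimes\mathcal P$ and $\mathcal Q=\operatorname{OpEnd}_{\mathcal P}(M)$. Then the maps (2.2.1) are isomorphisms, and $f_M$ is an equivalence from $\mathcal P$-superalgebras to $\mathcal Q$-superalgebras.*

**Proof.** Choose a homogeneous basis $w_1,\dots,w_d$ of $V$. Define module morphisms $s_i:\mathcal P\to M$ and $r_i:M\to\mathcal P$ by
$$s_i(p)=w_i\otimes p,\qquad r_i\Bigl(\sum_j w_j\otimes p_j\Bigr)=p_i.$$
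Both have the parity of $w_i$. Since $\sum_i s_ir_i=\mathrm{id}_M$ and $r_1s_1=\mathrm{id}_{\mathcal P}$, Theorem 2.2.2 applies. ∎
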